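\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Stability at every frequency for monotone potentials]{Stability at every frequency of ground states for nonlinear Schr\"odinger equations with monotone radial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the focusing nonlinear Schr\"odinger equation on $\R^N$ with a radial nondecreasing potential $V$. For $N=1,2$ we prove, with no further condition on the shape of $V$, that the ground state is unique and non-degenerate, and that it is orbitally stable at every frequency if the power is $L^2$-subcritical or critical. For $N\ge3$ the same holds if the mean of $2V+x\cdot\nabla V$ over a centered ball is nondecreasing in the radius. This covers the harmonic and Coulomb potentials. The extra condition cannot be omitted for any power when $N\ge4$, or for $p\ge2$ when $N=3$. The main step is to show that the logarithmic derivative of the ground state with respect to the frequency decreases in $|x|$.
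\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{NLS}
i\psi_t=-\Delta\psi+V(x)\psi-|\psi|^{p-1}\psi,\qquad (t,x)\in\R\times\R^N,
\end{equation}
where $N\ge1$ and $1<p<2^*-1$. Here $2^*=2N/(N-2)$ if $N\ge3$, and $2^*=\infty$ otherwise. For $p=3$ and a confining $V$, it models a trapped attractive Bose--Einstein condensate. We write $r=|x|$ and identify radial functions with functions of $r$. For $N=1$, radial means even. Our basic hypothesis is the following.

\begin{enumerate}
\item[(V1)] $V\in L^1_{\rm loc}(\R^N;\R)$ is radial, nondecreasing in $r$ and not constant, and $V(r)\ge -Cr^{-\theta}$ on $(0,1)$ for some $C>0$ and $0\le\theta<2$.
\end{enumerate}
The lower bound is automatic if $N=1$. Jumps and arbitrary growth at infinity are allowed, and we take $V$ right-continuous. Let $X=\{v\in H^1(\R^N): V|v|^2\in L^1\}$ and
\[
Q_\omega(v)=\int_{\R^N}\bigl(|\nabla v|^2+(V+\omega)|v|^2\bigr)\dd x,\qquad
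\omega_1=-\inf_{v\in X,\ \|v\|_2=1}Q_0(v).
\]
The negative part of $V$ lies in $L^s+L^\infty$ for some $s\ge1$ with $s>N/2$. Hence $\omega_1$ is finite, and for $\omega>\omega_1$ the forms $Q_\omega$ define equivalent Hilbert norms on $X$ which control the $H^1$ norm. The space $C_c^\infty$ is dense in $X$. The energy is $E(v)=\frac12Q_0(v)-\frac1{p+1}\|v\|_{p+1}^{p+1}$. In statements about stability, and only there, we use the following.

\begin{assumption}\label{lwp}
Each $\psi_0\in X$ generates a unique solution $\psi\in C([0,T],X)$ of \eqref{NLS}, with $T>0$ depending only on an upper bound for $\|\psi_0\|_X$, and $\psi$ conserves $E$ and the $L^2$ norm.
\end{assumption}

This is true if $V=V_1+V_2$, where $V_1\ge0$ is smooth with bounded derivatives of order at least two and $V_2\in L^s+L^\infty$ with $s$ as above \cite[Theorems 4.3.1 and 9.2.6]{Caz}.

The function $e^{i\omega t}\phi(x)$ solves \eqref{NLS} exactly when
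\begin{equation}\label{sp}
-\Delta\phi+(V+\omega)\phi=|\phi|^{p-1}\phi .
\end{equation}
A \emph{ground state} is a nonzero solution in $X$ whose action $S_\omega=E+\frac\omega2\|\cdot\|_2^2$ is least among all such solutions. Let $\mathcal G_\omega$ be the set of ground states and $d(\omega)$ their action. Our second hypothesis involves
\[
\overline V(r)=\frac N{r^N}\int_0^rV(\rho)\rho^{N-1}\dd\rho,\qquad A(r)=NV(r)-(N-2)\overline V(r).
\]
\begin{enumerate}
\item[(V2)] $A$ is nondecreasing on $(0,\infty)$.
\end{enumerate}

\begin{remark}\label{rem:V2}
(i) \emph{If $N\le2$, then (V1) implies (V2)}, because $V$ and $\overline V$ are both nondecreasing.

(ii) If $V\in C^1(0,\infty)$, then $A(r)$ is the mean of $2V+x\cdot\nabla V$ over the ball $B_r$. So (V2) is weaker than the condition
\begin{equation}\label{old}
2V+rV'\ \text{ is nondecreasing.}
\end{equation}
In every dimension, (V1) and (V2) hold for $|x|^k$ with $k>0$, for $\log|x|$, for $-|x|^{-\theta}$ with $0<\theta<\min\{2,N\}$, and for their positive linear combinations.
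\end{remark}

We first describe the ground states.

\begin{theorem}\label{thm:gs}
Let $N\ge1$ and $1<p<2^*-1$, and assume (V1) and (V2). For every $\omega>\omega_1$ the following hold.
\begin{enumerate}
\item[(i)] $\mathcal G_\omega=\{e^{i\alpha}\phi_\omega:\alpha\in\R\}$, where $\phi_\omega$ is positive, radial and strictly decreasing.
\item[(ii)] $S_\omega''(\phi_\omega)$ has Morse index one, and its kernel is spanned by $i\phi_\omega$.
\item[(iii)] The map $\omega\mapsto\phi_\omega\in X$ is $C^1$, and $\partial_\omega\phi_\omega/\phi_\omega$ is strictly decreasing in $r$ and positive at $r=0$.
\end{enumerate}
\end{theorem}

\begin{definition}
The standing wave $e^{i\omega t}\phi$ is \emph{stable} if for each $\e>0$ there is $\delta>0$ such that every solution with $\|\psi(0)-\phi\|_X<\delta$ exists for all $t\ge0$ and satisfies $\sup_{t\ge0}\inf_{\alpha}\|\psi(t)-e^{i\alpha}\phi\|_X<\e$. It is \emph{unstable} if it is not stable.
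\end{definition}

We recall what is known. By the theory of Grillakis, Shatah and Strauss \cite{GSS}, stability is decided by the sign of $\frac{\dd}{\dd\omega}\|\phi_\omega\|_2^2$. If $V=0$, scaling gives this sign, and the threshold is $p=1+4/N$. With a potential, perturbation arguments give stability for $\omega$ near $\omega_1$ and, if $p\le1+4/N$, for large $\omega$; see Rose and Weinstein \cite{RW}, Fukuizumi and Ohta \cite{FO1} and Fukuizumi \cite{Fu}.

Results for the whole frequency range are fewer. McLeod, Stuart and Troy \cite{MST} treated a class of bounded potentials on the line, and Noris, Tavares and Verzini \cite{NTV} treated the Dirichlet problem in a ball. Building on \cite{NTV}, Fukaya, Ikeda and Kikuchi \cite{FIK} proved stability for all $\omega>\omega_1$ when $N=1$, $1<p\le5$, and $V\in C^1(0,\infty)$ satisfies (V1) and \eqref{old}. They identified the sign of the frequency derivative at the origin as the obstacle in higher dimensions. That sign is a hypothesis in the work of Hajaiej and Song \cite{HS}. Recently Bai \cite{Bai} avoided it for $N=2$, $p=3$ and $V=r^2+\e r^4$, $\e\ge0$, by proving that $\phi_\omega^2$ is a convex function of $2V+rV'$. This gave the positive slope for these traps and stability for the harmonic one.

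Our main theorem covers all dimensions and all powers up to the critical one. Put
\[
\kappa=\frac{2N}{p+1}-(N-2)>0 .
\]

\begin{theorem}\label{thm:main}
Let $N\ge1$ and $1<p\le1+4/N$. Assume (V1), and if $N\ge3$ assume also (V2). Then for every $\omega>\omega_1$,
\begin{equation}\label{slope}
\frac{\dd}{\dd\omega}\|\phi_\omega\|_2^2>\frac2\kappa\Bigl(\frac2{p-1}-\frac N2\Bigr)\frac{\|\phi_\omega\|_2^4}{\|\phi_\omega\|_{p+1}^{p+1}}\ge0 .
\end{equation}
Under Assumption \ref{lwp}, the standing wave $e^{i\omega t}\phi_\omega$ is stable for every $\omega>\omega_1$.
\end{theorem}

It is natural to ask whether (V1) alone suffices in every dimension. It does not.

\begin{theorem}\label{thm:counter}
Let $N\ge4$ and $1<p\le1+4/N$, or let $N=3$ and $2\le p\le7/3$. There are $b>0$ and a bounded, smooth, radial, nondecreasing $V_0$ such that, for $V=b|x|^2+V_0$ and some $\omega>\omega_1$, some ground state gives an unstable standing wave.
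\end{theorem}

Theorem \ref{thm:main} also gives uniqueness at prescribed mass. Let $\mu_*=\infty$ if $p<1+4/N$. If $p=1+4/N$, let $\mu_*=\|R\|_2^2$, where $R\in H^1$ is the positive radial solution of $-\Delta R+R=R^p$.

\begin{corollary}\label{cor}
Let $N$, $p$, $V$ be as in Theorem \ref{thm:main}, and suppose that $V(r)\to\infty$ as $r\to\infty$. For every $\mu\in(0,\mu_*)$, the minimizer of $E$ on $\{v\in X:\|v\|_2^2=\mu\}$ is unique up to a phase.
\end{corollary}

\begin{remark}
(i) The range of $p$ in Theorem \ref{thm:main} is optimal. For $p>1+4/N$ and $V=|x|^2$, large frequencies are unstable \cite{FO2}. For constant $V$, the first inequality in \eqref{slope} becomes an equality.

(ii) Uniqueness at fixed frequency was known for special potentials or under structural conditions; see \cite{KT,HO,SW} and, for $N=1$, \cite{FIK}. For $N=2$, Theorem \ref{thm:gs} needs only (V1). For $N=2$ and $p=3$, Corollary \ref{cor} was known for almost every $\mu$ \cite{GWZZ}, and for every $\mu$ for the traps of \cite{Bai}.

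(iii) We do not decide whether (V2) can be omitted when $N=3$ and $1<p<2$.
\end{remark}

As in \cite{NTV,FIK}, we combine a differentiated Pohozaev identity with information on the sign of the frequency derivative. The counterpart for non-degeneracy is also well known; see for instance \cite{FL}. We add two observations. First, the minimality of $\phi_\omega$ forces the quotient $\partial_\omega\phi_\omega/\phi_\omega$ to be monotone in every dimension (Lemma \ref{lem:mono}). The proof adapts the classical truncation argument for the first nonconstant Neumann eigenfunction on an interval. Second, monotonicity gives more than a single change of sign: the variation of the normalized density decreases wherever it is positive. This allows $2V+rV'$ to be replaced by its mean over balls (Lemma \ref{lem:key}).

Section \ref{sec:ex} collects the basic properties of ground states, and Section \ref{sec:poho} contains the Pohozaev identities. Uniqueness and non-degeneracy are proved in Sections \ref{sec:uni} and \ref{sec:nd}. Section \ref{sec:sta} completes the proofs of Theorems \ref{thm:gs} and \ref{thm:main} and Corollary \ref{cor}. Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}.

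\section{Existence, positivity and symmetry of ground states}\label{sec:ex}

From now on (V1) is in force and $\omega>\omega_1$. We say explicitly when (V2) is used. The material of this section is standard; compare \cite[Sections 2 and 3]{FIK}. Set
\[
m(\omega)=\inf_{v\in X\setminus\{0\}}\frac{Q_\omega(v)}{\|v\|_{p+1}^2}>0 .
\]
This function is concave, hence continuous.

\begin{lemma}\label{lem:ex}
The infimum is attained, and $\mathcal G_\omega$ is the set of minimizers with $\|v\|_{p+1}^{p-1}=m(\omega)$. In particular,
\[
d(\omega)=\tfrac{p-1}{2(p+1)}\,m(\omega)^{\frac{p+1}{p-1}} .
\]
Every $L^{p+1}$-normalized minimizing sequence of nonnegative radial nonincreasing functions has a subsequence that converges in $X$.
\end{lemma}

\begin{proof}
Symmetric decreasing rearrangement preserves $\|v\|_{p+1}$. It does not increase $Q_\omega$, by the P\'olya--Szeg\H o inequality and the layer cake formula. Radial nonincreasing functions bounded in $H^1$ form a precompact set in $L^{p+1}$ \cite[Proposition 1.7.1]{Caz}. So a weak limit of a sequence as in the statement is a minimizer, and the norms converge. A minimizer with $\|v\|_{p+1}^{p-1}=m(\omega)$ solves \eqref{sp}. Any nonzero solution satisfies $Q_\omega(v)=\|v\|_{p+1}^{p+1}$, whence $\|v\|_{p+1}^{p-1}\ge m(\omega)$ and $S_\omega(v)=\frac{p-1}{2(p+1)}\|v\|_{p+1}^{p+1}$.
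\end{proof}

Since $V\in L^s_{\rm loc}$ with $s\ge1$ and $s>N/2$, solutions in $X$ of \eqref{sp} and of the linearized equations below are continuous. A radial solution $v$ satisfies $r^{N-1}v'(r)=\int_0^r(\Delta v)\rho^{N-1}\dd\rho$. Thus $v'$ is locally Lipschitz on $(0,\infty)$, and (V1) gives
\begin{equation}\label{origin}
r^{N-1}v'\to0,\qquad r^{N/2}v'\to0,\qquad r^NV\to0\qquad(r\to0).
\end{equation}
If $u\in X$ is a positive solution of \eqref{sp}, then
\begin{equation}\label{gsr}
Q_\omega(v)-\int_{\R^N} u^{p-1}|v|^2\dd x=\int_{\R^N} u^2\Bigl|\nabla\frac vu\Bigr|^2\dd x\qquad(v\in X).
\end{equation}
For $v\in C_c^\infty$ this follows by testing \eqref{sp} with $|v|^2/u$, and in general by density.

\begin{proposition}\label{prop:sym}
Every ground state has the form $e^{i\alpha}u$, where $u$ is positive and radial and $u'<0$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
If $v\in\mathcal G_\omega$, then $u=|v|\in\mathcal G_\omega$ by Lemma \ref{lem:ex}, and $u>0$ by the strong maximum principle. By \eqref{gsr}, $v/u$ is constant.

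The rearrangement $u^*$ is also a ground state, and $\|\nabla u^*\|_2=\|\nabla u\|_2$. The function $\Delta u^*/u^*=V+\omega-(u^*)^{p-1}$ is nondecreasing. If $(u^*)'(r_0)=0$ for some $r_0>0$, this function cannot be negative throughout $(0,r_0)$, so it is nonnegative on $(r_0,\infty)$. Then $(u^*)'\ge0$ there, which contradicts $u^*\in L^2$. Hence $(u^*)'<0$.

By the theorem of Brothers and Ziemer \cite{BZ}, equality in the P\'olya--Szeg\H o inequality and $(u^*)'<0$ imply $u=u^*(\cdot-y)$ for some $y$. Comparing the equations for $u$ and $u^*$ gives $V(\cdot+y)=V$ a.e. By (V1), $y=0$.
\end{proof}

For a positive ground state $u$, let $L=-\Delta+V+\omega-pu^{p-1}$, acting from the real functions in $X$ to their dual. The second variation of the quotient defining $m(\omega)$ gives
\begin{equation}\label{morse}
(Lv,v)\ge0\quad\text{if}\quad\int_{\R^N} u^pv\,\dd x=0 .
\end{equation}
Since $Lu=-(p-1)u^p$, the Morse index of $L$ is one. Multiplication by $u^{p-1}$ is compact from $X$ to $X^*$, so $L$ is Fredholm of index zero.

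\section{Pohozaev identities}\label{sec:poho}

Let $u$ be a positive ground state. For radial $g$ write $\av g=\int_0^\infty g\,r^{N-1}\dd r$. Define a signed measure $\sigma$ on bounded subsets of $(0,\infty)$ by
\[
\dd\sigma=2(V+\omega)r^{N-1}\dd r+r^N\dd V,
\]
where $\dd V\ge0$ is the Stieltjes measure of $V$. Integration by parts gives
\begin{equation}\label{sigma}
\sigma((0,r])=\frac{r^N}N\bigl(A(r)+2\omega\bigr).
\end{equation}

\begin{lemma}\label{lem:poho}
Let $\beta\in\R$, and let $w\in X$ be a real radial solution of $Lw=-\beta u$ which does not change sign for large $r$. Then
\begin{gather}
\av{u^pw}=\frac{\beta}{p-1}\av{u^2},\label{P0}\\
\int u^2\dd\sigma=\kappa\av{u^{p+1}},\qquad
\int uw\,\dd\sigma=\beta\Bigl(\frac2{p-1}-\frac N2\Bigr)\av{u^2},\label{P1}
\end{gather}
and the integrals converge absolutely.
\end{lemma}

\begin{proof}
Testing $Lw=-\beta u$ with $u$ gives \eqref{P0}. For radial $v_1,v_2$ with $(-\Delta+V+\omega)v_j=F_j$, put
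\[
B(v_1,v_2)=r^N\bigl(v_1'v_2'-(V+\omega)v_1v_2\bigr)+\tfrac{N-2}2r^{N-1}(v_1v_2)' .
\]
Differentiating in the sense of measures, we get
\[
\dd B=-v_1v_2\,\dd\sigma-\Bigl[F_1\bigl(rv_2'+\tfrac{N-2}2v_2\bigr)+F_2\bigl(rv_1'+\tfrac{N-2}2v_1\bigr)\Bigr]r^{N-1}\dd r .
\]
The right-hand side $F_j$ is $u^p$ for $u$, and $pu^{p-1}w-\beta u$ for $w$. Hence
\begin{align*}
\dd\bigl(B(u,u)+\tfrac2{p+1}r^Nu^{p+1}\bigr)&=-u^2\dd\sigma+\kappa u^{p+1}r^{N-1}\dd r,\\
\dd\bigl(B(u,w)+r^Nu^pw-\tfrac\beta2r^Nu^2\bigr)&=-uw\,\dd\sigma+\bigl(\tfrac{(p+1)\kappa}2u^pw-\beta u^2\bigr)r^{N-1}\dd r .
\end{align*}
The two functions differentiated on the left vanish at $r=0$ by \eqref{origin}. They lie in $L^1((1,\infty),\dd r/r)$ because $u,w\in X$, so they tend to zero along some sequence $r_n\to\infty$. Integrate over $(0,r_n]$. The terms containing $\dd V$ have a fixed sign for large $r$, and all other terms are integrable. So all terms converge absolutely. Now \eqref{P1} follows from \eqref{P0} and $(p+1)\kappa=4-(N-2)(p-1)$.
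\end{proof}

Hypothesis (V2) enters only through part (ii) of the next lemma.

\begin{lemma}\label{lem:key}
Let $\zeta\in C[0,\infty)\cap C^1(0,\infty)$ be strictly decreasing, with $\av{u^2|\zeta|}<\infty$. Put $\bar\zeta=\av{u^2\zeta}/\av{u^2}$ and $h=u^2(\zeta-\bar\zeta)$.
\begin{enumerate}
\item[(i)] If $g$ is strictly decreasing and $\av{|gh|}<\infty$, then $\av{gh}>0$.
\item[(ii)] If (V2) holds and $h\in L^1(|\sigma|)$, then $\int h\,\dd\sigma<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\av h=0$, and there is $r_0>0$ such that $h>0$ on $[0,r_0)$ and $h<0$ on $(r_0,\infty)$. So $\av{gh}=\av{(g-g(r_0))h}>0$, which is (i).

For (ii), let $\dd\tilde\sigma=\dd\sigma-(A(r_0)+2\omega)r^{N-1}\dd r$. Then $\int h\,\dd\sigma=\int h\,\dd\tilde\sigma$, and by \eqref{sigma},
\[
\tilde\sigma((0,r])=\frac{r^N}N\bigl(A(r)-A(r_0)\bigr).
\]
By (V2), this function is nonpositive on $(0,r_0)$ and nondecreasing on $[r_0,\infty)$. Also $h'<0$ on $(0,r_0)$, because $u'<0$. Fubini's theorem gives
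\[
\int h\,\dd\tilde\sigma=\int_0^{r_0}(-h'(r))\,\tilde\sigma((0,r])\,\dd r+\int_{(r_0,\infty)}h\,\dd\tilde\sigma\le0,
\]
with equality only if $A$ is constant. Since $A=2\overline V+r\overline V'$, that would mean $\overline V=c_1+c_2r^{-2}$. But (V1) gives $r^2\overline V\to0$ as $r\to0$. So $c_2=0$ and $V$ would be constant.
\end{proof}

\section{Uniqueness of the ground state}\label{sec:uni}

We compare two ground states through their quotient, as is usual in uniqueness proofs \cite{KT,SW}. Here the monotonicity of the quotient comes from minimality.

\begin{lemma}\label{lem:ratio}
Let $u_1\ne u_2$ be positive ground states at the same frequency. After relabelling, $(u_2/u_1)'<0$ on $(0,\infty)$ and $\|u_2\|_2<\|u_1\|_2$.
\end{lemma}

\begin{proof}
Suppose that $(u_2/u_1)'(r_0)=0$ for some $r_0>0$, and let $\tau=u_2(r_0)/u_1(r_0)$. Since $\|u_1\|_{p+1}=\|u_2\|_{p+1}$, one of the sets $J=\{|x|<r_0\}$ and $J=\{|x|>r_0\}$ satisfies $\int_Ju_2^{p+1}\le\int_Ju_1^{p+1}$. Define
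\[
(v,g)=(u_2,\,u_2^{p-1})\ \text{ on }J,\qquad (v,g)=(\tau u_1,\,u_1^{p-1})\ \text{ outside }J .
\]
Then $v$ and $v'$ are continuous at $r_0$, so $v\in X$ solves $(-\Delta+V+\omega)v=gv$. By H\"older's inequality and the choice of $J$,
\[
Q_\omega(v)=\int gv^2\dd x\le\|g\|_{\frac{p+1}{p-1}}\|v\|_{p+1}^2\le m(\omega)\|v\|_{p+1}^2 .
\]
Equality must hold throughout. Hence $g$ is proportional to $v^{p-1}$, which forces $\tau=1$. Then $u_1$ and $u_2$ have the same Cauchy data at $r_0$, a contradiction.

We may therefore assume that $\zeta=u_2^2/u_1^2$ has negative derivative. Apply Lemma \ref{lem:key}(i) with $u=u_1$ and $g=u_1^{p-1}$, and then H\"older's inequality:
\[
\bar\zeta\av{u_1^{p+1}}<\av{u_1^{p-1}u_2^2}\le\av{u_1^{p+1}} .
\]
Thus $\|u_2\|_2^2/\|u_1\|_2^2=\bar\zeta<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gs}(i)]
By Lemma \ref{lem:ex} and Proposition \ref{prop:sym}, it suffices to exclude two distinct positive ground states. In the notation above, $h=u_2^2-\bar\zeta u_1^2$. The first identity in \eqref{P1}, applied to $u_1$ and to $u_2$, gives
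\[
\int h\,\dd\sigma=\kappa(1-\bar\zeta)\av{u_1^{p+1}}>0 .
\]
This contradicts Lemma \ref{lem:key}(ii).
\end{proof}

\section{Non-degeneracy of the ground state}\label{sec:nd}

Let $u$ be a positive ground state, and put $a=r^{N-1}u^2$ and $q=(p-1)u^{p-1}$.

\subsection{Radial functions}
By \eqref{gsr} and \eqref{morse}, every real radial $f$ with $uf\in X$ satisfies
\begin{equation}\label{poin}
\int_0^\infty a(f')^2\dd r\ge\min_{c\in\R}\int_0^\infty aq(f-c)^2\dd r .
\end{equation}
The following lemma is the main step of the paper. It does not use (V2).

\begin{lemma}\label{lem:mono}
Let $w\in X\setminus\{0\}$ be real and radial, and let $z=w/u$. If $Lw=-u$, then $z$ is strictly decreasing. If $Lw=0$, then $z$ is strictly monotone.
\end{lemma}

\begin{proof}
Write $Lw=-\beta u$ with $\beta\in\{0,1\}$. By \eqref{gsr}, for radial $f$ with $uf\in X$,
\begin{equation}\label{weak}
\int_0^\infty az'f'\dd r=\int_0^\infty a(qz-\beta)f\,\dd r .
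\end{equation}
In particular $(az')'=-a(qz-\beta)$. By \eqref{origin} and by \eqref{weak} with $f=1$, the function $az'$ tends to zero at $0$ and at $\infty$. Since $q$ is strictly decreasing and $w\ne0$, the equation shows that $z$ is not constant on any interval.

Let $I=(r_1,r_2)$ be a connected component of $\{r>0:z'(r)>0\}$. We claim that $\beta=0$ and $I=(0,\infty)$. The lemma follows from this claim, applied to $\pm w$ when $\beta=0$.

Let $f=z$ on $I$, and extend $f$ continuously by constants outside $I$. Then $uf\in X$. Choose $c$ so that $\int_Iaq(z-c)\,\dd r=0$. Then $c=z(r_c)$ for some $r_c\in I$. Since $az'$ vanishes at $0$, $r_1$, $r_2$ and $\infty$, the integral of $a(qz-\beta)$ over each component of the complement of $I$ is zero. Testing \eqref{weak} with $f-c$ therefore gives
\begin{equation}\label{up}
\int_Ia(z')^2\dd r=\int_Ia(qz-\beta)(z-c)\,\dd r=\int_Iaq(z-c)^2\dd r-\beta\int_Ia(z-c)\,\dd r .
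\end{equation}
Both $z$ and $1/q$ increase strictly on $I$, so
\[
\int_Ia(z-c)\,\dd r=\int_Iaq\,(z-c)\Bigl(\frac1q-\frac1{q(r_c)}\Bigr)\dd r>0 .
\]
On the other hand, let $c'$ attain the minimum in \eqref{poin}. Then
\begin{equation}\label{low}
\int_Ia(z')^2\dd r\ge\int_Iaq(z-c)^2\dd r+(c-c')^2\int_Iaq\,\dd r+\int_{(0,\infty)\setminus I}aq(f-c')^2\dd r .
\end{equation}
Comparing \eqref{up} with \eqref{low}, we get $\beta=0$, $c'=c$, and $f=c$ outside $I$. But $c$ lies strictly between the limits of $z$ at the ends of $I$. Hence $I=(0,\infty)$.
\end{proof}

\begin{proposition}\label{prop:rad}
Let $w\in X\setminus\{0\}$ be real and radial with $Lw=0$. Then $\av{uw}\ne0$. If (V2) holds, no such $w$ exists.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:mono} we may assume that $z=w/u$ is strictly decreasing. Let $\bar z=\av{uw}/\av{u^2}$ and $h=uw-\bar zu^2$. By Lemma \ref{lem:key}(i) and \eqref{P0},
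\[
0<\av{u^{p-1}h}=-\bar z\av{u^{p+1}},
\]
so $\bar z<0$. Then \eqref{P1} gives $\int h\,\dd\sigma=-\kappa\bar z\av{u^{p+1}}>0$. Under (V2) this contradicts Lemma \ref{lem:key}(ii).
\end{proof}

\subsection{Nonradial functions}

\begin{proposition}\label{prop:nonrad}
Under (V1), every element of $\ker L$ is radial.
\end{proposition}

\begin{proof}
Otherwise $\ker L$ contains a function $f(r)Y_l\ne0$, where $Y_l$ is a normalized spherical harmonic of degree $l\ge1$. For $N=1$ this means $l=1$, $Y_1$ odd and $f(0)=0$. By \eqref{morse}, $L$ is nonnegative on functions with zero spherical means. If $l\ge2$, the quadratic form would be negative at $fY_1$, so $l=1$. The form also vanishes at $|f|Y_1$, so $|f|$ solves the same ordinary differential equation as $f$. We may thus assume that $f>0$.

Differentiating the radial equation for $u$, we find that
\[
\Omega=r^{N-1}(fu''-f'u')\qquad\text{satisfies}\qquad\dd\Omega=r^{N-1}fu\,\dd V .
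\]
Thus $\Omega$ is nondecreasing and not constant. The equation for $u$ also shows that $\Omega\in L^1(1,\infty)$. Hence $\Omega\le-\delta<0$ on some interval $(0,r_1)$. There,
\[
\Bigl(\frac{-u'}f\Bigr)'\ge\frac{\delta}{r^{N-1}f^2}\qquad\text{and}\qquad\frac{-u'}f>0,
\]
so $r^{1-N}f^{-2}$ is integrable near $0$. So is $r^{N-3}f^2$, by finiteness of the angular energy if $N\ge2$ and by Hardy's inequality if $N=1$. By the Cauchy--Schwarz inequality $1/r$ would be integrable near $0$, which is false.
\end{proof}

\section{Proof of stability}\label{sec:sta}

\subsection{Spectral conditions}
At a positive ground state $u$, the Hessian $S_\omega''(u)$ acts as $L$ on real parts and as $-\Delta+V+\omega-u^{p-1}$ on imaginary parts. By \eqref{gsr}, the second operator is nonnegative, with kernel $\R u$.

Suppose that $L$ has no radial kernel. By Proposition \ref{prop:nonrad}, $S_\omega''(u)$ then has one simple negative eigenvalue and kernel $\R\,iu$. The rest of its spectrum is positive and bounded away from zero, because $S''_\omega(u)$ is a compact perturbation of the inner product of $X$. The implicit function theorem gives a local $C^1$ curve of real radial solutions through $u$, parametrized by the frequency, with derivative $w=-L^{-1}u$. In this situation the theorem of Grillakis, Shatah and Strauss reads as follows.

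\begin{theorem}[\cite{GSS}]\label{thm:GSS}
Suppose that Assumption \ref{lwp} holds, that $u$ is a positive ground state, and that $L$ has no radial kernel. Let $w=-L^{-1}u$. Then $e^{i\omega t}u$ is stable if $\av{uw}>0$ and unstable if $\av{uw}<0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:gs}(ii) and (iii)]
Part (ii) follows from Proposition \ref{prop:rad} and the discussion above. If $\omega_n\to\omega$, the functions $\phi_{\omega_n}$ form, after normalization, a minimizing sequence for $m(\omega)$. By Lemma \ref{lem:ex} and uniqueness, $\phi_{\omega_n}\to\phi_\omega$ in $X$. So $\omega\mapsto\phi_\omega$ agrees locally with the curve given by the implicit function theorem, and $L\partial_\omega\phi_\omega=-\phi_\omega$. The quotient $\partial_\omega\phi_\omega/\phi_\omega$ is strictly decreasing by Lemma \ref{lem:mono}. By \eqref{P0} it is positive somewhere, hence at $r=0$.
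\end{proof}

\subsection{Slope condition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:V2}(i), (V2) holds in all cases. Let $u=\phi_\omega$, $w=\partial_\omega\phi_\omega$ and $\bar z=\av{uw}/\av{u^2}$. We apply Lemma \ref{lem:key}(ii) to $\zeta=w/u$, and use \eqref{P1} with $\beta=1$:
\[
0>\int(uw-\bar zu^2)\,\dd\sigma=\Bigl(\frac2{p-1}-\frac N2\Bigr)\av{u^2}-\kappa\bar z\av{u^{p+1}} .
\]
Since $\frac{\dd}{\dd\omega}\|\phi_\omega\|_2^2=2\bar z\|\phi_\omega\|_2^2$, this is \eqref{slope}. Stability follows from Theorem \ref{thm:GSS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A minimizer $v$ exists by the compactness of $X\subset L^2\cap L^{p+1}$ and the sharp Gagliardo--Nirenberg inequality \cite{We}. Both $v$ and $|v|$ solve \eqref{sp}, with the same $\omega$. Testing the equation for $|v|$ with the positive first eigenfunction of $-\Delta+V$ gives $\omega>\omega_1$. We now argue as in \cite{DST}. Choose $\tau>0$ with $\|\tau\phi_\omega\|_2^2=\mu$. Then
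\[
S_\omega(v)\le S_\omega(\tau\phi_\omega)\le S_\omega(\phi_\omega),
\]
so $v\in\mathcal G_\omega$. By \eqref{slope}, $\mu$ determines $\omega$, and Theorem \ref{thm:gs}(i) finishes the proof.
\end{proof}

\section{Instability without (V2)}\label{sec:counter}

Let $N$ and $p$ be as in Theorem \ref{thm:counter}, and put
\[
\eta=(1+r^2)^{-\frac{N-2}2},\qquad\chi=N(N-2)(1+r^2)^{-2},
\]
so that $-\Delta\eta=\chi\eta$. The eigenvalue problem $-\Delta v=\lambda\chi v$ in $\dot H^1$ has discrete spectrum. Since $\eta>0$, its first eigenvalue is $1$, and it is simple. In particular $-\Delta-\chi\ge0$. We work with the potentials
\begin{equation}\label{family}
V=br^2-\gamma\chi,\qquad b>0,\quad 0\le\gamma\le1 .
\end{equation}
They satisfy (V1) and $\omega_1\le0$, and they share the same space $X$.

We first show that $d(\omega)$ need not be convex. This alone does not give instability, since $d$ might have a corner where two stable ground states coexist. Lemma \ref{lem:wall} deals with that possibility.

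\begin{lemma}\label{lem:nonconvex}
For some potential \eqref{family}, $d(\omega)$ is not convex on $(0,\infty)$.
\end{lemma}

\begin{proof}
As $b\downarrow0$, the function $m$ converges pointwise on $(0,\infty)$ to the corresponding function for $b=0$, by density of $C_c^\infty$. So it suffices to treat $V=-(1-\e)\chi$ with $\e>0$ small. The constants below do not depend on $\e$. Put
\[
s=\frac{N(p-1)}{2(p+1)}\in(0,1),\qquad\Lambda=\|\eta\|_{L^{p+1}(B_{1/\e})}^2 .
\]

\emph{Lower bound.} Write a real $v\in H^1$ as $v=\xi\eta+v^\perp$, with $\xi\in\R$ and $v^\perp$ orthogonal to $\eta$ in $\dot H^1$. The spectral gap gives
\[
Q_\omega(v)\ge c\bigl(\e\xi^2+\|\nabla v^\perp\|_2^2\bigr)+\omega\|v\|_2^2 .
\]
Let $G=\{|x|<1/\e,\ |v|\le2|\xi|\eta\}$. Then $\|v\|_{L^{p+1}(G)}^2\le C\Lambda\e^{-1}Q_\omega(v)$. Outside $G$ we have $|v|\le2|v^\perp|+|\xi|\eta\mathbf 1_{\{|x|\ge1/\e\}}$. Since $\|\eta\|_{L^{2^*}(|x|\ge1/\e)}^2\le C\e^{N-2}\le C\e$, Sobolev's inequality gives $\|v\|_{L^{2^*}(G^c)}^2\le CQ_\omega(v)$. Interpolating with $L^2$ on $G^c$, we obtain
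\[
\|v\|_{p+1}^2\le C\bigl(\Lambda\e^{-1}+\omega^{s-1}\bigr)Q_\omega(v).
\]
Hence $m(\omega')\ge c\e/\Lambda$ for $\omega'=(\e/\Lambda)^{1/(1-s)}$.

\emph{Upper bound.} Let $\omega''=\e^k$, where $k=2$ if $N=3$, and $k\in(1,\frac1{1-s})$ is fixed if $N\ge4$. Put $\ell=(\omega'')^{-1/2}$ and $v=\eta\,\varphi(\cdot/\ell)$, where $\varphi$ is a cutoff equal to $1$ on $B_1$ and supported in $B_2$. Using $-\Delta\eta=\chi\eta$, we get
\[
Q_{\omega''}(v)\le C\e+C\omega''\int_{B_{2\ell}}\eta^2\dd x\le C\e .
\]
Indeed, the last integral is $O(\ell)$ if $N=3$ and $O(\log\ell)$ if $N\ge4$. Also $\|v\|_{p+1}^2\ge c\Lambda$, because $\ell=1/\e$ if $N=3$, and $\eta\in L^{p+1}$ if $N\ge4$. Hence $m(\omega'')\le C\e/\Lambda$.

Finally, $\omega'/\omega''\to0$ as $\e\to0$. For $N\ge4$ this follows from the choice of $k$. For $N=3$ and $p>2$ it follows from $s>1/2$. For $N=3$ and $p=2$ we have $s=1/2$ and $\Lambda\to\infty$. So for small $\e$ we have $\omega'<\omega''$ and $d(\omega')/\omega'>d(\omega'')/\omega''$. Since $V\le0$, scaling gives $m(\omega)\le C\omega^{1-s}$, and thus $d(0+)=0$. Therefore $d$ is not convex.
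\end{proof}

Call a positive ground state \emph{degenerate} if $L$ has a radial kernel.

\begin{lemma}\label{lem:wall}
Suppose that no potential \eqref{family} has a degenerate ground state at any frequency $\omega>\omega_1$. Then, for each of these potentials, the positive ground state is unique at every $\omega>0$.
\end{lemma}

\begin{proof}
Fix $b_0,\omega_0>0$. Let $P=r^2+K$, with $K>0$, and let
\[
V+\omega=b_0r^2-\gamma\chi+\omega_0+\tau P,\qquad\gamma\in[0,1],\quad\tau\ge-b_0/2 .
\]
Let $\lambda(\gamma,\tau)$ be the lowest eigenvalue of $-\Delta+V+\omega$. Choose $K$ so large that $\lambda<0$ when $\tau=-b_0/2$. The set $D=\{\lambda>0\}$ is then relatively open in $[0,1]\times\R$, and it contains $[0,1]\times\{0\}$. On $D$ we regard $m$ and $d$ as functions of $(\gamma,\tau)$; they are continuous. As in Lemma \ref{lem:ex}, the positive ground states over a compact subset of $D$ form a compact subset of $X$.

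Let $Z\subset D$ be the set of parameters with more than one positive ground state, and let $\Gamma\subset[0,1]$ be its projection. We show that $\Gamma$ is empty.

\emph{Step 1: $Z$ is compact, and $0\notin\Gamma$.} Condition \eqref{old} holds if $\gamma=0$. It also holds if $\tau$ exceeds some $\tau_1$, since $|(2\chi+r\chi')'|\le Cr$. By Theorem \ref{thm:gs}, $Z$ contains no such parameters.

Next, $\lambda$ is bounded away from zero on $Z$. Let $u_1\ne u_2$ be positive ground states. Then $v=u_2-u_1$ changes sign and solves $(-\Delta+V+\omega)v=gv$, where $0\le g\le p(u_1^{p-1}+u_2^{p-1})$. The span of the positive and negative parts of $v$ contains a function $y\ne0$ which is $L^2$-orthogonal to the first eigenfunction. For this function,
\[
c\|y\|_{H^1}^2\le Q_\omega(y)=\int gy^2\dd x\le2pm\|y\|_{p+1}^2\le C\lambda\|y\|_{H^1}^2 .
\]
The first inequality comes from the spectral gap, and $m\le C\lambda$ follows by testing with the first eigenfunction. The constants are uniform on the compact set $[0,1]\times[-b_0/2,\tau_1]$. Hence $\lambda\ge c/C$ on $Z$.

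Finally, $Z$ is closed in $D$. Indeed, by non-degeneracy and the implicit function theorem, two sequences of distinct ground states with the same parameters cannot have a common limit.

\emph{Step 2: $\Gamma$ is open in $[0,1]$.} Let $(\gamma_0,\tau_0)\in Z$, with ground states $u_1,u_2$ as in Lemma \ref{lem:ratio}. By that lemma and Lemma \ref{lem:key}(i) with $g=-P$,
\[
\av{Pu_2^2}<\bar\zeta\av{Pu_1^2}<\av{Pu_1^2}.
\]
The affine functions $\tau\mapsto Q_\omega(u_j)/\|u_j\|_{p+1}^2$, $j=1,2$, therefore have different slopes. Both touch $m(\gamma_0,\cdot)$ from above at $\tau_0$. So $d(\gamma_0,\cdot)$ is not differentiable at $\tau_0$.

Suppose that $\gamma_n\to\gamma_0$ with $\gamma_n\notin\Gamma$. On a fixed interval around $\tau_0$, the unique positive ground state $u$ at $(\gamma_n,\tau)$ is $C^1$ in $\tau$, and
\[
\partial_\tau d=\tfrac12\int Pu^2\dd x,\qquad\partial_\tau^2d=-(Pu,L^{-1}Pu).
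\]
By compactness and non-degeneracy, these second derivatives are bounded uniformly in $n$ and $\tau$. So the limit $d(\gamma_0,\cdot)$ is $C^1$ near $\tau_0$, a contradiction.

Thus $\Gamma$ is open and closed in $[0,1]$ and omits $0$, so it is empty. Taking $\tau=0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Assumption \ref{lwp} holds for all potentials in this proof. Suppose first that no ground state of the family \eqref{family} is degenerate, and take the potential of Lemma \ref{lem:nonconvex}. By Lemma \ref{lem:wall}, the positive ground state $u$ is unique for all $\omega>0$, and hence $C^1$ in $\omega$. Then $d''(\omega)=\int uw\,\dd x$ with $w=-L^{-1}u$. This is negative at some frequency, and Theorem \ref{thm:GSS} gives instability.

Otherwise, some potential $V$ in \eqref{family} has a positive ground state $u$ and a radial $w_0\ne0$ with $Lw_0=0$. By Proposition \ref{prop:rad}, $\av{uw_0}\ne0$. So there is $c$ such that $v=u-cw_0$ satisfies
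\[
\av{uv}=0,\qquad (Lv,v)=(Lu,u)<0 .
\]
We remove the degeneracy by moving part of the nonlinearity into the potential, a device used in \cite{SW} and \cite[Section 5]{FIK}. For $0<\delta<1$ let
\[
V_\delta=V-\delta u^{p-1},\qquad u_\delta=(1-\delta)^{\frac1{p-1}}u .
\]
Then $V_\delta$ has the form required in the theorem, and $u_\delta$ solves \eqref{sp} with $V_\delta$ in place of $V$. By \eqref{gsr}, the new quadratic form is at least $(1-\delta)Q_\omega$, with equality at $u$. Hence $\omega$ is still admissible and $u_\delta$ is a ground state.

Its linearized operator is $L_\delta=L+\delta(p-1)u^{p-1}$. By \eqref{morse}, $L_\delta$ is positive definite on $H=\{y:\int u^py\,\dd x=0\}$. Since $L_\delta u$ is a nonzero multiple of $u^p$, the kernel of $L_\delta$ lies in $H$, so it is trivial. Fix $\delta$ so small that $(L_\delta v,v)<0$, and let $w=-L_\delta^{-1}u_\delta$. Then $(L_\delta w,v)=0$, so $v$ and $w$ are linearly independent. If $\av{u_\delta w}\ge0$, then $(L_\delta w,w)\le0$, and $L_\delta\le0$ on the plane spanned by $v$ and $w$. This plane meets $H$ nontrivially, a contradiction. Therefore $\av{u_\delta w}<0$, and $e^{i\omega t}u_\delta$ is unstable by Theorem \ref{thm:GSS}.
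\end{proof}

\end{document}
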